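\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\title{Constrained Bayesian Persuasion via a Single Rounding Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constrained Bayesian persuasion asks how to reveal information optimally when the beliefs one may induce are restricted. For a constant number of states of nature, Babichenko, Talgam-Cohen and Zabarnyi give an additive bi-criteria FPTAS for this problem, a PTAS under weaker assumptions, and single-criteria versions of both under a Slater-like condition. We derive all four results from one rounding lemma. The algorithm solves the given problem on an explicit grid; neither the utility nor the constraints are replaced by approximating functions. As a separate result, we give a short proof of their bound on the gap between ex ante and ex post constraints, which improves its dependence on the number of constraints from exponential to polynomial.
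\end{abstract}

\section{Introduction}
\label{sec:intro}
An informed party, \emph{Sender}, can often influence the action of another party, \emph{Receiver}, by choosing what to disclose. In the model of Kamenica and Gentzkow~\cite{KG}, this amounts to choosing a distribution over Receiver's posterior beliefs whose mean is the prior. Concerns such as privacy or limited attention rule out some of these distributions. Babichenko, Talgam-Cohen and Zabarnyi~\cite{BTZ} model such concerns by bounding functions of the posterior, either on average (\emph{ex ante}) or always (\emph{ex post}). Their main result is that, for a constant number of states, Sender's constrained problem can be approximated efficiently.

\subsection{Our Contribution}
We give a short, self-contained proof of this result, namely of Theorems~4.6 and~4.8 of~\cite{BTZ}, including both parts of each.

\medskip\noindent{\bf Our results and paper organization.}
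Section~\ref{sec:model} recalls the model. Section~\ref{sec:computational} states the two theorems under slightly weaker assumptions than the original ones, and Subsection~\ref{sub:proofs} contains their entire proof. Section~\ref{sec:vs}, which is not needed for that proof, improves the bound $M^m$ of~\cite{BTZ} on the gap between $m$ convex ex ante constraints and their ex post counterparts to $M^{\lceil\log_2(m+1)\rceil}$. This answers in the negative their question of whether $M^m$ is tight for general $m$.

\medskip\noindent{\bf Technical challenges.}
A discretization must preserve the prior exactly, cope with jumps of the utility, and handle entropy, which is not Lipschitz. The proof in~\cite{BTZ} does so by building a surrogate problem. It subdivides the simplex into small cells and replaces the utility by a piecewise constant majorant. It also replaces each constraint function by a Lipschitz minorant, obtained by projecting onto a shrunken simplex (for entropy) or by interpolation (for a general continuous function). The single-criteria guarantee then follows by comparing three runs of the algorithm, at accuracies $\epsilon/2$ and $\epsilon^3/8$.

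We need none of these constructions. We write a posterior as a mixture of vertices \emph{of the piece of the utility that contains it}, and round the weights without bias. The result has the right mean, stays in the same closed piece, and is always close to the original posterior. Thus, all we need to know about the functions is a modulus of continuity, which for entropy comes from one integration. For the single-criteria guarantee we only use a finer grid and leave the constraints unrelaxed.

\subsection{Related Work}
The closest works, and the ideas we take from them, are as follows.
(a)~The theorems are due to~\cite{BTZ}. So is the plan of moving an optimal scheme to a finite set in a mean-preserving way and solving a linear program (LP). Mixing with a strictly feasible solution is a standard device, which also appears there.
(b)~Cheng et al.~\cite{CCDEHT} split each posterior into empirical distributions of independent samples and then solve an LP. Anunrojwong et al.~\cite{ACWX} use this method to get an FPTAS under a H\"older-type condition. Neither work treats ex ante constraints.
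(c)~Our rounding rule is the classical systematic sampling of Madow~\cite{Madow}, applied to the vertices of a piece. On the standard simplex it amounts to interpolation on the Freudenthal triangulation, which Lovejoy~\cite{Lovejoy} uses to discretize beliefs.
(d)~Appending the constraint values to the posterior and counting dimensions, as we do in Observation~\ref{obs:finite} and Section~\ref{sec:vs}, follows Le Treust and Tomala~\cite{TT} and Doval and Skreta~\cite{DS}.

\section{The Model}
\label{sec:model}
\subsection{Bayesian Persuasion Preliminaries}
Let $\Omega$ be a set of $k$ \emph{states of nature}. Let $\Delta\subseteq\mathbb{R}^k$ be the simplex of distributions over $\Omega$, with the $\ell_1$ norm $\|\cdot\|$, and let $p\in\Delta$ be the \emph{prior}. A \emph{signaling scheme} is a probability distribution $\Sigma$ over \emph{posteriors} $q\in\Delta$ whose mean is $p$. We write $E[\Sigma,f]:=\mathbb{E}_{q\sim\Sigma}[f(q)]$.

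Sender's \emph{utility} is a function $u:\Delta\to\mathbb{R}_{\geq0}$, and she maximizes $E[\Sigma,u]$. As in~\cite{BTZ}, $u$ is upper semi-continuous throughout. In particular, $u\leq U$ for some constant $U\geq1$.

\subsection{Ex Ante and Ex Post Constraints}
Fix continuous functions $f_1,\dots,f_m:\Delta\to\mathbb{R}$ and numbers $c_1,\dots,c_m$. The $i$-th \emph{ex ante constraint} is $E[\Sigma,f_i]\leq c_i$. The corresponding \emph{ex post constraint} requires $f_i(q)\leq c_i$ for all $q\in\supp(\Sigma)$. A scheme is \emph{valid} if it satisfies all the ex ante constraints, and $\OPT$ is the supremum of $E[\Sigma,u]$ over valid schemes. A scheme is \emph{$\epsilon$-optimal} if its utility is at least $\OPT-\epsilon$; we always take $0<\epsilon\leq1$.

The following standard fact (see~\cite{RW}) lets us work with finite sums. We include its proof.

\begin{observation}
\label{obs:finite}
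For every scheme $\Sigma$, some scheme supported on a finite subset of $\supp(\Sigma)$ gives the same expectations to $u,f_1,\dots,f_m$.
\end{observation}

\begin{proof}
We need the mean of $(q,u(q),f_1(q),\dots,f_m(q))$ to be a convex combination of its values on $\supp(\Sigma)$. In general, if a bounded random vector $X$ lies almost surely in a convex set $C\subseteq\mathbb{R}^d$, then $\mathbb{E}X\in C$. Otherwise, some nonzero linear $\ell$ has $\ell\geq\ell(\mathbb{E}X)$ on $C$, so $\ell(X)=\ell(\mathbb{E}X)$ almost surely. Then $X$ lies in the intersection of $C$ with a hyperplane, and induction on $d$ gives a contradiction.
\end{proof}

\section{Computational Aspects}
\label{sec:computational}
In this section $k$ is constant. As in~\cite{BTZ}, the functions $u,f_1,\dots,f_m$ can be evaluated in constant time, and the constants in the assumptions are known to the algorithm.

\subsection{Bi-criteria Approximation}

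\begin{assumption}[For the PTAS]
\label{ass:ptas}
$\Delta$ is partitioned into a constant number of \emph{regions}, and $u$ is uniformly continuous on each region. The closure of each region is a convex polytope, given by a constant number of vertices.
\end{assumption}

\begin{assumption}[For the FPTAS]
\label{ass:fptas}
Assumption~\ref{ass:ptas} holds, and $u$ is $O(1)$-Lipschitz on each region. Each $f_i$ is either $O(1)$-Lipschitz or has the form
\begin{equation}
\label{eq:kl}
q\;\mapsto\; b\sum_{j=1}^{l}q(\Omega_j)\ln\frac{q(\Omega_j)}{b_j}
\end{equation}
for a partition $\Omega_1,\dots,\Omega_l$ of $\Omega$ and constants $b\in\mathbb{R}$, $b_1,\dots,b_l>0$, where $0\ln0:=0$.
\end{assumption}

The form~\eqref{eq:kl} covers entropy and KL divergence. Regions may be lower-dimensional and need not be closed. The utilities allowed in~\cite{BTZ} are two special cases: a continuous (for the FPTAS, Lipschitz) utility with the single region $\Delta$, and a utility that is constant on each region. We also admit piecewise linear utilities, which arise when Sender's payoff depends on the state.

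Define the \emph{modulus} $w(\eta)$ to be the least number such that $\|q-q'\|\leq\eta$ implies
\[
|f_i(q)-f_i(q')|\leq w(\eta)\ \text{ for all } i,
\qquad
|u(q)-u(q')|\leq w(\eta)\ \text{ if } q,q' \text{ lie in the same region}.
\]
For general continuous functions the running time has to depend on this modulus. In the PTAS statements we therefore regard $w$ as bounded by a fixed, known function tending to $0$. The proof in~\cite{BTZ} makes the same convention by treating the mesh supplied by uniform continuity as a constant.

\begin{theorem}[Bi-criteria FPTAS/PTAS; {\cite[Theorem~4.6]{BTZ}}]
\label{thm:bi}
If a valid scheme exists, then one can compute an $\epsilon$-optimal scheme $\Sigma$ with $E[\Sigma,f_i]\leq c_i+\epsilon$ for all $i$. The running time is:
\begin{enumerate}
\item $\poly(m,1/\epsilon)$ under Assumption~\ref{ass:fptas};
\item $\poly(m)$ for every constant $\epsilon$ under Assumption~\ref{ass:ptas}.
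\end{enumerate}
\end{theorem}

\subsection{Single-criteria Approximation}

\begin{assumption}[Slater-like condition]
\label{ass:slater}
There are a scheme $\Sigma_0$ and a \emph{margin} $\gamma>0$ such that $E[\Sigma_0,f_i]\leq c_i-\gamma$ for all $i$.
\end{assumption}

\begin{theorem}[Single-criteria FPTAS/PTAS; {\cite[Theorem~4.8]{BTZ}}]
\label{thm:single}
If Assumption~\ref{ass:slater} holds, then one can compute a valid $\epsilon$-optimal scheme. The running time is:
\begin{enumerate}
\item $\poly(m,1/\epsilon,1/\gamma)$ under Assumption~\ref{ass:fptas};
\item $\poly(m)$ for all constants $\epsilon,\gamma$ under Assumption~\ref{ass:ptas}.
\end{enumerate}
\end{theorem}

In~\cite{BTZ}, the margin is assumed known and $\epsilon$ is restricted to $\epsilon\leq\gamma$; our bounds then become their $\poly(m,1/\epsilon)$ and $\poly(m)$. We also take $\gamma$ as known in the proof, and remove this requirement in Remark~\ref{rem:margin}.

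\subsection{Proofs of the Computational Results}
\label{sub:proofs}
Let $V$ be the set of all vertices of the closures of the regions. For an integer $N\geq1$, define the grid
\[
G_N:=\Big\{\frac{n_1v_1+\dots+n_kv_k}{N}\;:\;v_j\in V,\ \ n_j\in\mathbb{Z}_{\geq0},\ \ n_1+\dots+n_k=N\Big\}.
\]
It can be listed directly and has at most $|V|^k(N+1)^{k-1}$ points. Both algorithms return an optimal solution of the following program $\LP(N,\tau)$, for a suitable $N$ and $\tau$:
\begin{align*}
\max_{x\geq0}\quad&\textstyle\sum_{g\in G_N}x_g\,u(g)\\
\text{s.t.}\quad&\textstyle\sum_{g\in G_N}x_g\,g=p,\\
&\textstyle\sum_{g\in G_N}x_g\,f_i(g)\leq c_i+\tau\qquad\forall\,1\leq i\leq m.
\end{align*}
Summing the coordinates of the first constraint gives $\sum_gx_g=1$. So the feasible solutions are exactly the schemes on $G_N$ that violate each ex ante constraint by at most $\tau$. The program is solved in time $\poly(m,N)$.\footnote{In the bit model, with rational $p$, $V$ and $c_i$, round each $u(g)$ down and each $f_i(g)$ up, by at most the accuracy $\delta$ used below. This turns the error $\delta$ of Lemma~\ref{lem:round} into $2\delta$, so it suffices to halve $\delta$. The mean remains exactly $p$.}

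The main step shows that every scheme can be moved to the grid.

\begin{lemma}[Rounding]
\label{lem:round}
Suppose that Assumption~\ref{ass:ptas} holds and $w(k/N)\leq\delta$. Then for every scheme $\Sigma$ there is a scheme $\Sigma'$ supported on $G_N$ with
\[
E[\Sigma',u]\geq E[\Sigma,u]-\delta
\qquad\text{and}\qquad
E[\Sigma',f_i]\leq E[\Sigma,f_i]+\delta\ \text{ for all } i.
\]
\end{lemma}

\begin{proof}
By Observation~\ref{obs:finite}, assume that $\Sigma$ has finite support. Fix $q\in\supp(\Sigma)$, and let $R$ be its region. Since $\dim\Delta=k-1$, Carath\'eodory's theorem expresses $q$ as a convex combination $\sum_{j=1}^k\lambda_jv_j$ of vertices of the closure $\overline R$, not necessarily distinct.

Cut $[0,N)$ into consecutive half-open intervals $I_1,\dots,I_k$ of lengths $N\lambda_1,\dots,N\lambda_k$. Draw $\theta$ uniformly from $[0,1)$, and let $n_j$ count the points among $\theta,\theta+1,\dots,\theta+N-1$ that fall in $I_j$. Then $\sum_jn_j=N$, each $n_j$ is $\lfloor N\lambda_j\rfloor$ or $\lceil N\lambda_j\rceil$, and $\mathbb{E}[n_j]=\sum_{t=0}^{N-1}|I_j\cap[t,t+1)|=N\lambda_j$. Hence the random posterior $Q:=\frac1N\sum_jn_jv_j$ satisfies
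\[
Q\in G_N\cap\overline R,\qquad \mathbb{E}[Q]=q,\qquad \|Q-q\|\leq\sum_{j=1}^k\Big|\frac{n_j}{N}-\lambda_j\Big|<\frac kN .
\]
The last inequality gives $f_i(Q)\leq f_i(q)+\delta$ for all $i$. Moreover, every value of $Q$ is a limit of points of $R$ within distance $k/N$ of $q$. At those points $u\geq u(q)-\delta$, so upper semi-continuity gives $u(Q)\geq u(q)-\delta$.

Let $\Sigma'$ be the distribution of $Q$ when $q\sim\Sigma$. Its mean is $p$, and averaging the inequalities above proves the lemma.
\end{proof}

Next we determine how fine the grid must be.

\begin{lemma}[Grid size]
\label{lem:size}
For every $0<\delta\leq1$ there is $N=N(\delta)$ with $w(k/N)\leq\delta$. It is constant for constant $\delta$ under Assumption~\ref{ass:ptas}, and it is $O(1/\delta^2)$ under Assumption~\ref{ass:fptas}.
\end{lemma}

\begin{proof}
The first claim is uniform continuity, under our convention on $w$. For the second, we show that $w(\eta)=O(\sqrt\eta)$ for $\eta\leq1$. This is clear for Lipschitz functions. For $h(t):=t\ln t$ we have $|h'(t)|=|1+\ln t|\leq1/\sqrt t$ on $(0,1]$, since $\ln t\leq0$ and $2\ln(1/\sqrt t)\leq1/\sqrt t$. Integration gives
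\[
|h(y)-h(z)|\leq2\,|\sqrt y-\sqrt z|\leq2\sqrt{|y-z|}\qquad\text{for } y,z\in[0,1].
\]
The function~\eqref{eq:kl} equals $b\sum_j\big(h(q(\Omega_j))-q(\Omega_j)\ln b_j\big)$. When $q$ moves by at most $\eta$, so does each $q(\Omega_j)$. The function thus changes by at most $|b|\,k\,(2+\max_j|\ln b_j|)\sqrt\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
Solve $\LP(N(\epsilon),\epsilon)$. Lemma~\ref{lem:round} turns any valid scheme into a feasible solution while losing at most $\epsilon$ in utility. Hence the program is feasible, and its value is at least $\OPT-\epsilon$. Lemma~\ref{lem:size} gives both running times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Put $\alpha:=\epsilon/(U+\gamma)$ and $\delta:=\alpha\gamma$, and solve $\LP(N(\delta),0)$. Its feasible solutions are valid schemes. For any valid $\Sigma$, the mixture $(1-\alpha)\Sigma+\alpha\Sigma_0$ has slack at least $\delta$ in every constraint and utility at least $E[\Sigma,u]-\alpha U$. Lemma~\ref{lem:round} turns this mixture into a feasible solution with utility at least
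\[
E[\Sigma,u]-\alpha U-\delta=E[\Sigma,u]-\epsilon.
\]
Hence the program is feasible, and its value is at least $\OPT-\epsilon$. Since $1/\delta=(1+U/\gamma)/\epsilon$, Lemma~\ref{lem:size} gives both running times.
\end{proof}

\begin{remark}[Unknown margin]
\label{rem:margin}
The algorithm never uses $\Sigma_0$, and it can find a margin by itself. Try $\delta=\frac12,\frac14,\dots$ until $\LP(N(\delta),-\delta)$ is feasible. A feasible solution certifies the margin $\delta$. By Lemma~\ref{lem:round} applied to $\Sigma_0$, one exists as soon as $2\delta\leq\gamma$. So the margin found is at least $\min\{\frac12,\frac\gamma4\}$.
\end{remark}

\begin{remark}[Support size and ex post constraints]
A basic optimal solution of the LP uses at most $k+m$ posteriors, as in~\cite{BTZ}. Furthermore, the bounds in the proof of Lemma~\ref{lem:round} hold for every value of $Q$. So Theorem~\ref{thm:bi} also handles an ex post constraint $f\leq c$, with $f$ as in the assumptions: include $f$ in the definition of $w$ and delete the grid points with $f(g)>c+\epsilon$. The violation is then at most $\epsilon$ at every posterior of the output.
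\end{remark}

\section{Ex Ante vs.~Ex Post Constraints}
\label{sec:vs}
We now let $k$ be arbitrary and compare the two types of constraints, under the condition introduced in~\cite{BTZ}.

\begin{assumption}[Relaxed Jensen inequality with parameter $M\geq1$]
\label{ass:jensen}
For all $q,q'\in\Delta$ and $\lambda\in[0,1]$, we have $\lambda u(q)+(1-\lambda)u(q')\leq M\,u(\lambda q+(1-\lambda)q')$.
\end{assumption}

\begin{theorem}[A polynomial gap]
\label{thm:gap}
Suppose that Assumption~\ref{ass:jensen} holds and $f_1,\dots,f_m$ are convex. For every valid $\Sigma$ there is a scheme $\Sigma'$ that satisfies all the corresponding ex post constraints and has
\[
E[\Sigma,u]\leq M^{\lceil\log_2(m+1)\rceil}\,E[\Sigma',u].
\]
For $M=2$, the factor can be replaced by $m+1$.
\end{theorem}

This implies the factor $M^m$ of~\cite[Theorem~5.3]{BTZ}, and it is strictly better when $m\geq3$ and $M>1$. For $M=2$, which is the value in the ad auction applications of~\cite{BTZ}, it matches their lower bound of $m+1$~\cite[Proposition~5.5]{BTZ}.

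Their proof pools posteriors for one constraint at a time. We instead split $\Sigma$ into small parts that each satisfy all the constraints on average, and pool every part once.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Observation~\ref{obs:finite}, assume that $\Sigma$ is supported on $q_1,\dots,q_n$. Let $P$ be the polytope of probability vectors $x\in\mathbb{R}^n$ with $\sum_jx_jf_i(q_j)\leq c_i$ for all $i$. Since $\Sigma\in P$, it is a convex combination $\sum_t\alpha_tx^t$ of vertices of $P$. Each vertex has at most $m+1$ nonzero coordinates, because $P$ is cut out of the nonnegative orthant by $m+1$ linear constraints.

Write $z(x):=\sum_jx_jq_j$, and let $\Sigma'$ put mass $\alpha_t$ on $z(x^t)$. Its mean is $p$. By convexity, $f_i(z(x^t))\leq\sum_jx^t_jf_i(q_j)\leq c_i$, so $\Sigma'$ satisfies the ex post constraints.

It remains to compare $S:=\sum_jx_ju(q_j)$ with $u(z(x))$ for a probability vector $x$ with $r\leq m+1$ nonzero coordinates. If $r\leq2^d$, then $S\leq M^du(z(x))$, by induction on $d$. Indeed, the case $r=1$ is trivial. Otherwise, split the support into two nonempty groups of size at most $2^{d-1}$, apply the induction hypothesis to each conditional distribution, and apply Assumption~\ref{ass:jensen} to their two means.

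For $M=2$ we show that $S\leq r\,u(z(x))$, by induction on $r$. Let $r\geq2$, and split off a support point with the largest term $a:=x_ju(q_j)$, so that $a\geq S/r$. The induction hypothesis for the other $r-1$ points and Assumption~\ref{ass:jensen} give
\[
2u(z(x))\;\geq\;a+\frac{S-a}{r-1}\;\geq\;\frac{2S}{r}.
\]
Averaging either bound over the vertices $x^t$ completes the proof.
\end{proof}

\section{Future Work}
Our algorithms enumerate a grid whose size is exponential in $k$, although the output uses only $k+m$ of its points. It would be interesting to identify natural families of non-convex constraints for which these points can be found without enumeration. Another direction is to look for an analogue of Lemma~\ref{lem:round} for private signaling, where the posteriors of several Receivers must be rounded consistently.

\end{document}
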